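# Optimal orientation-independent enhancement of the zero phonon line of an NV-center in a nanodiamond by a three-armed dielectric bowtie

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a vertically etched dielectric cavity can enhance the zero phonon line (ZPL) of a nitrogen-vacancy center for all orientations of its host nanodiamond. At fixed quality factor, the best guaranteed Purcell factor grows with decreasing particle radius $a$ as $a^{-\gamma}$. The exponent is obtained in closed form and equals 1.04 for gallium phosphide. A bowtie with three arms attains it, and no other pattern exceeds it.

---

Photonic quantum networks need spins that emit efficiently into a well-defined optical mode. The nitrogen-vacancy (NV) center in diamond offers a long-lived spin, and its two orthogonal optical dipoles allow this spin to be entangled with the polarization of a photon [1]. In a nanodiamond, the center can be selected first and inserted into a photonic structure afterwards.

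Two obstacles remain. Only about 3% of the fluorescence belongs to the ZPL, so a cavity is needed. Moreover, the NV axis $\mathbf u$ of a deposited particle points in an uncontrolled direction. Consider orthogonal modes $\mathbf E_m$ resonant with the ZPL at wavelength $\lambda$, with quality factors $Q_m$ and normalization $\int\varepsilon|\mathbf E_m|^2=1$. Purcell's formula, averaged over the two dipoles perpendicular to $\mathbf u$, gives

$$F(\mathbf u)=\frac{3}{4\pi^2}\Big(\frac{\lambda}{n_d}\Big)^3\sum_m Q_m\,\frac{n_d^2}{2}\,|\mathbf u\times\mathbf E_m(0)|^2, \tag{1}$$

where $n_d$ is the index of diamond. The enhancement that a cavity guarantees is $\min_{\mathbf u}F(\mathbf u)$.

Wolters *et al.* [2] placed a nanodiamond on a gallium phosphide (GaP) photonic crystal cavity and measured a ZPL enhancement of 12.1. They attributed the shortfall from the ideal value of 61 to the position and orientation of the dipole. Cavities in monocrystalline diamond later reached about 70 [3]. Much smaller mode volumes are offered by dielectric bowties [4–6], whose scaling with gap size has been traced to a four-sector edge singularity [7]. Numerical duality bounds permit mode volumes quadratic in the feature size [8]. These designs and bounds concern one favorable polarization. The closest mathematical result is that of Piccinini and Spagnolo [9]: for planar permittivities between 1 and $n^2$, the sharp Hölder exponent of a single electrostatic potential is $(4/\pi)\arctan(1/n)$.

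In this letter we solve the scaling problem for the guaranteed enhancement. The work is theoretical, and we report no measurement or simulation.

Let the NV-center lie at the center of a diamond sphere of radius $a$. Put $n_{\max}=\max(n,n_d)$ with $n>1$, and let $Z$ be the cylinder $r<R$, $|z|<R$, where $4a\le R\le\lambda/(4n_{\max})$. Inside $Z$ the sphere is surrounded by a vertically etched pattern. This means any measurable permittivity $\varepsilon_0(x,y)$ with $1\le\varepsilon_0\le n^2$ for $r>a$ and $1\le\varepsilon_0\le n_{\max}^2$ for $r<a$. The structure outside $Z$ is arbitrary. Define

$$\alpha=\frac3\pi\arcsin\frac{\sqrt3\,n}{n^2+1},\qquad \gamma=2-2\alpha . \tag{2}$$

Below, $c$ and $C$ are positive constants that depend only on $n$ and $n_d$. We prove two statements.

**(A)** *For every such structure and every set of resonant modes with $Q_m\le Q$, there is an axis $\mathbf u$ with*

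$$F(\mathbf u)\le C\,Q\,(\lambda/R)^3(R/a)^{\gamma}.$$

**(B)** *Let six $60^\circ$ sectors of permittivity $n^2$ and $1$ alternate around a core $r<a$ that is index-matched to the diamond. Enclosed by ideal mirrors, this three-armed bowtie has degenerate modes which, with quality factor $Q$, give*

$$F(\mathbf u)\ge c\,Q\,(\lambda/a)^{\gamma}$$

*for all $\mathbf u$ and all sufficiently small $a$.*

The key to both is the angular equation $(\varepsilon f')'+\nu^2\varepsilon f=0$ with $2\pi$-periodic $f$. Let its eigenvalues be $0=\nu_0<\nu_1\le\nu_2<\nu_3\le\dots$. We will show that every $\varepsilon(\theta)$ between 1 and $n^2$ satisfies

$$\nu_1+\nu_2\ge2\alpha, \tag{3}$$

with equality for the six-sector pattern. We have not found this inequality in the literature. Reference [9] bounds $\nu_1$ alone.

To prepare the proof, rescale $\varepsilon$ to the interval $[1/n,n]$ and put $\kappa=(n+1/n)/2$, so that $\kappa\sin(\pi\alpha/3)=\sqrt3/2$. With $\sigma=1/\varepsilon$, the vector $\psi=(f,g)$ obeys

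$$f'=\nu\sigma g,\qquad g'=-\nu\varepsilon f. \tag{4}$$

Let $\tau$ denote the trace of the transfer matrix of an arc, and $2\Delta$ that of the full circle. We use standard facts about Hill's equation [10]. One has $\Delta=\cosh\mu>1$ for $\nu_1<\nu<\nu_2$, and

$$\Delta-1=-\tfrac12\nu^2ML\prod_{k\ge1}(1-\nu^2/\nu_k^2),\qquad M=\oint\varepsilon,\quad L=\oint\sigma. \tag{5}$$

Raising $\sigma$ to $2\kappa-\varepsilon$ does not increase any eigenvalue. The resulting pair is a weak-* limit of pairs $(\varepsilon,1/\varepsilon)$ in which $\varepsilon$ is a step function with values $n^{\pm1}$. Under this limit $\Delta$ converges locally uniformly in $\nu$. It therefore suffices to prove Eq. (3) for such step functions.

In a first step we bound the trace of an arc of length $2\vartheta/\nu$:

$$\tau\ge2-4\kappa^2\sin^2\vartheta\qquad\text{for }\vartheta<\arcsin(1/\kappa). \tag{6}$$

The transfer matrix is a product of factors $e^{sX_\pm}=\cos s+X_\pm\sin s$, where $X_\pm=\begin{pmatrix}0&n^{\mp1}\\-n^{\pm1}&0\end{pmatrix}$ and the phases $s$ add up to $2\vartheta<\pi$. Minimize $\tau$ over products with a bounded number of factors. Delete empty layers and merge equal neighbors cyclically. A single layer satisfies Eq. (6), so assume that both kinds occur.

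Let $N$ be the traceless part of the cyclic product starting at an interface. Stationarity requires $\operatorname{tr}X_+N=\operatorname{tr}X_-N$, with a common value at all interfaces. Since $\det N$ is also common,

$$N=\begin{pmatrix}\pm w&b\\-b&\mp w\end{pmatrix}$$

with fixed $b$ and $w$. If $N\ne0$, it commutes with neither $X_+$ nor $X_-$. Every layer must then reverse the sign of $w$, and all layers of one kind have the same phase.

The minimizer thus consists of $j$ equal periods with phases $s_++s_-=2\vartheta/j$. One period has the trace

$$2\cos\phi=2\cos s_+\cos s_--(n^2+n^{-2})\sin s_+\sin s_-\ \ge\ 2-4\kappa^2\sin^2(\vartheta/j), \tag{7}$$

with equality for $s_+=s_-$. The function $\arcsin(\kappa\sin\vartheta)$ is convex and vanishes at zero. Hence $j\phi/2\le\arcsin(\kappa\sin\vartheta)$, and $\tau=2\cos j\phi$ obeys Eq. (6). If $N=0$, then $\tau=\pm2$. The value $-2$ is excluded because the minimum is continuous in $\vartheta$, starts at 2, and otherwise satisfies Eq. (6).

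For the six-sector pattern, Eq. (7) shows that $\phi$ first reaches $2\pi/3$ at $\nu=\alpha$. The full transfer matrix is then the identity, so $\nu_1=\nu_2=\alpha$.

We also need Lyapunov's classical bound

$$\tau\ge2-\nu^2\Big(\int\varepsilon\Big)\Big(\int\sigma\Big), \tag{8}$$

valid while the right side exceeds $-2$. As long as $T_{12}>0>T_{21}$, the diagonal entries of the transfer matrix $T$ decrease from 1. This gives $T_{12}\le\nu\int\sigma$ and $-T_{21}\le\nu\int\varepsilon$, and integrating $\tau'=\nu(\sigma T_{21}-\varepsilon T_{12})$ yields Eq. (8). A first zero of an off-diagonal entry would force $\tau\le-2$.

In a second step we derive a growth criterion, valid for any positive $\varepsilon$ and $\sigma$. Suppose that $\Delta>1$ and that all arcs of length at most $2\pi/3$ have $\tau\ge-t$, where $1\le t<2$. Then

$$\Delta(4-3t^2)>t^3\quad\Longrightarrow\quad\nu\,\frac{d\mu}{d\nu}>\mu. \tag{9}$$

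Write $\psi\wedge\tilde\psi=g\tilde f-f\tilde g$. Let $\psi$ and $\chi$ be the Floquet solutions with multipliers $q=e^\mu$ and $1/q$, normalized by $\psi\wedge\chi=1$. Then $\psi'=h\psi+p\chi$, where $h=\psi'\wedge\chi$ and $p=\nu(\varepsilon f^2+\sigma g^2)>0$. Differentiating Eq. (4) with respect to $\nu$ gives $(\nu\partial_\nu\psi\wedge\chi)'=h$, and therefore $\nu\,d\mu/d\nu=\oint h$.

Let superscripts $\pm$ denote a shift of $\theta$ by $\pm2\pi/3$, and define

$$A=\psi^+\wedge\chi,\qquad B=\psi\wedge\psi^+,\qquad D=\psi\wedge\chi^+.$$

The arc starting at $\theta$ has $\tau=A+D$. Moreover $B>0$. Indeed, $\psi$ rotates monotonically, and reaching the antiparallel direction would produce an arc with $\tau\le-2$. Direct differentiation gives

$$(\ln B)'=h+h^+-(pA-p^+D)/B.$$

Since $\ln B$ increases by $2\mu$ per turn, integration yields

$$\nu\frac{d\mu}{d\nu}=\mu+\frac12\oint pP\,d\theta,\qquad P=\frac AB-\frac{D^-}{B^-}. \tag{10}$$

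It remains to show that $P>0$. Let the index $j$ refer to the points $\theta+2\pi(j-1)/3$. From $\psi_{j+1}=A_j\psi_j+B_j\chi_j$ and $\psi_{j-1}=D_{j-1}\psi_j-B_{j-1}\chi_j=\psi_{j+2}/q$ we obtain

$$\frac{A_j}{B_j}+\frac{D_{j-1}}{B_{j-1}}=-k_j,\qquad k_j=\frac{B_{j+1}}{qB_{j-1}B_j}.$$

Hence $P_j-P_{j+1}=k_j+k_{j+1}+2\tau_j/B_j$. Summing over $j=1,2,3$, with $B_{j+3}=q^2B_j$ and $P_4=P_1/q^2$, gives

$$(1-q^{-2})P_1B_1B_2B_3\ \ge\ 2qB_1^2+2\Delta B_2^2+\frac2qB_3^2-2t(B_1B_2+B_2B_3+B_3B_1). \tag{11}$$

The $(B_1,B_3)$ block of this quadratic form is positive definite for $t<2$. The determinant of the full form is $2[\Delta(4-3t^2)-t^3]$. This proves Eq. (9).

In a third step we prove Eq. (3). Assume that $\bar\nu=(\nu_1+\nu_2)/2<\alpha$. If $\nu_1=\nu_2$, Eq. (11) holds at this eigenvalue with $q=\Delta=1$ and, by Eq. (6), with some $0\le t<1$. Its left side vanishes while its right side is positive, which is impossible.

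Thus $\nu_1<\nu_2$. Let $\nu_*$ maximize $\mu/\nu$ between these values. There $\nu\,d\mu/d\nu=\mu$, so the hypotheses of Eq. (9) must fail. Two consequences follow from the case $t=1$.

First, Eq. (6) forces $\nu_*>\alpha$. Second, reparametrize the circle so that $\varepsilon/M+\sigma/L$ is constant, which leaves $\Delta$ unchanged. Each third of the circle then has $(\int\varepsilon)(\int\sigma)\le ML/9$, and Eq. (8) forces $\nu_*^2ML>27$.

Write $\nu_{1,2}=\bar\nu(1\mp\sqrt y)$ and $\nu_*^2=\bar\nu^2(1+X)$, so that $0<y<1$ and $X>0$. At $\nu_*$, define

$$\delta=\Delta-1,\qquad U=\mu\coth\frac\mu2-2>0,\qquad S=\sum_{k\ge3}\frac{2\nu_*^2}{\nu_k^2-\nu_*^2},$$

$$\Pi=\prod_{k\ge3}\Big(1-\frac{\nu_*^2}{\nu_k^2}\Big)\ge1-\frac S2,\qquad V=\frac{(\nu_*^2-\nu_1^2)(\nu_2^2-\nu_*^2)}{4\nu_*^2\bar\nu^2}=y-\frac{(X+y)^2}{4(1+X)}.$$

At $\nu_*$ we have $\nu\,\partial_\nu\ln(\Delta-1)=2+U$. Equation (5) and its logarithmic derivative therefore give

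$$\delta\ge\frac{54(1+X)V\Pi}{(1-y)^2},\qquad X=y-V(U+S). \tag{12}$$

In particular $X<y$. Since $V$ decreases with $X$, it follows that $V\ge y/(1+y)$, and hence $X\le V(1+y-U-S)$. This implies $U+S<1+y<2$, and so

$$X\le V(1+y-U)(1-S/2)\le V\Pi(1+y-U).$$

Together with Eq. (12),

$$X(1+X)\le\frac{\delta\Phi}{54},\qquad\Phi=(1-y)^2(1+y-U)\le\min\Big\{1,\ \frac4{27}(2-U)^3\Big\}. \tag{13}$$

The last bound is the inequality of arithmetic and geometric means.

Next we bound $\delta\Phi$. For $x>0$ one has $x\coth x-1\ge\frac23\ln\cosh x$. To see this, multiply the derivative of the difference by $\sinh^2x$. The result vanishes at zero and has the derivative $\frac23\sinh^4x/\cosh^2x\ge0$. Taking $x=\mu/2$ gives $\delta\le2(e^{3U/2}-1)$.

On $[0,2]$, the function $(e^{3U/2}-1)(2-U)^3$ is largest where $Ue^{3U/2}=2$. There $U>0.69$, and its value is $(2-U)^4/U<4.27$. Consequently

$$\delta\Phi<\tfrac{8}{27}\cdot4.27<1.27,\qquad X<0.0236.$$

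Now $\alpha<\nu_*<1.012\,\alpha$, so Eq. (6) applies to all arcs of length at most $2\pi/3$. It gives $\tau\ge2-3\nu_*^2/\alpha^2\ge-t$ with $t=1+3X$. For this $t$, the condition in Eq. (9) reads

$$\delta\,(1-18X-27X^2)>27X(1+X)^2.$$

The left side exceeds $0.56\,\delta$. By Eq. (13), the right side is less than $0.52\,\delta$. Thus $\nu\,d\mu/d\nu>\mu$ at $\nu_*$. This contradiction proves Eq. (3).

In a fourth step we allow the pattern to vary with the radius, extending the circle-by-circle energy method of Ref. [9] to pairs of fields. Let $\varphi_1,\varphi_2$ solve $\nabla\cdot\varepsilon_0\nabla\varphi=0$ in a disk, and let $G_{ij}(r)$ be the integral of $\varepsilon_0\nabla\varphi_i\cdot\nabla\varphi_j$ up to radius $r$. Fix $r>a$ with $\det G>0$, and pass to linear combinations for which $G(r)$ is the identity.

Expand $\varphi_i$ and $r\partial_r\varphi_i$ in the angular eigenfunctions on this circle, orthonormal with weight $\varepsilon_0$. For $k\ge1$, write the coefficients as $\nu_k^{-1/2}x_{ik}$ and $\nu_k^{1/2}y_{ik}$, respectively. The $k=0$ term does not contribute, because the net flux vanishes.

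Green's identity gives $xy^T=1$. Hence $w=(x+y)/2$ satisfies $ww^T=1+\frac14(x-y)(x-y)^T\ge1$. By Ky Fan's minimum principle [11] and Eq. (3), for almost every such $r$,

$$\frac{d\ln\det G}{d\ln r}=\sum_{i,k}\nu_k(x_{ik}^2+y_{ik}^2)\ge2\sum_{i,k}\nu_kw_{ik}^2\ge2(\nu_1+\nu_2)\ge4\alpha.$$

Let $\|\cdot\|_\rho$ be the $L^2$ norm on the disk $r<\rho$, and let $\|v\wedge\tilde v\|_\rho^2$ be the corresponding Gram determinant. For any two source-free static fields and $\rho\ge a$, we have shown

$$\|v\wedge\tilde v\|_a\le C(a/\rho)^{2\alpha}\|v\|_\rho\|\tilde v\|_\rho. \tag{14}$$

In a fifth step we pass to Maxwell's equations in three dimensions. Set $R=1$ and $k=2\pi/\lambda$, and let $\mathbf E$ be any solution in $Z$ with $L^2$ norm at most one.

We first separate the scattering by the sphere. Let $\mathbf E_s$ solve

$$\nabla\times\nabla\times\mathbf E_s-k^2\varepsilon_0\mathbf E_s=k^2(\varepsilon-\varepsilon_0)\mathbf E$$

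with perfectly conducting walls on $Z$. The lowest nonzero eigenvalue of the empty cylinder is 5.78, whereas $k^2n_{\max}^2<2.47$. The spectral theorem therefore gives $\|\mathbf E_s\|\le C$, and $\mathbf E^0=\mathbf E-\mathbf E_s$ is a solution of norm at most $C$ for the pattern without the sphere.

The field $\mathbf E_s$ also solves the equation with permittivity $\varepsilon$ and source $k^2(\varepsilon-\varepsilon_0)\mathbf E^0$, so the same estimate bounds it by $\mathbf E^0$ inside the sphere. The mean value property in the homogeneous diamond then yields

$$|\mathbf E(0)|\le Ca^{-3/2}\|\mathbf E^0\|_{L^2(\text{sphere})}. \tag{15}$$

Since $\varepsilon_0$ is independent of $z$, the $z$-derivatives of $\mathbf E^0$ and of $\mathbf K=\nabla\times\mathbf E^0$ have bounded $L^2$ norms on smaller cylinders. This is the usual tangential regularity: split a cut-off field into a gradient and an $H^1$ field, and apply difference quotients in $z$.

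The curl equations then bound $E^0_z$, $\partial_zE^0_z$ and $K_z$ in $H^1$ on the disk $z=0$, $r<1/2$. They are thus bounded in $L^p$ for $p=2/(1-\alpha)$. On this disk the in-plane field satisfies

$$(\nabla\times\mathbf E^0_\perp)_z=K_z,\qquad\nabla_\perp\cdot\varepsilon_0\mathbf E^0_\perp=-\varepsilon_0\,\partial_zE^0_z.$$

Put $\rho_j=2^{-j-1}$ and choose $J$ with $a\le\rho_J<2a$. Solving Dirichlet problems for a stream function and a potential on $r<\rho_j$ gives a particular solution $Y_j$, linear in $\mathbf E$. The Poincaré and Hölder inequalities give $\|Y_j\|_{\rho_j}\le C\rho_j^{1+\alpha}$.

The fields $v_0=\mathbf E^0_\perp-Y_0$ and $v_j=Y_{j-1}-Y_j$ are source-free on $r<\rho_j$ and obey the same bound. On $r<a$ we have $\mathbf E^0_\perp=v+Y_J$ with $v=\sum_{j\le J}v_j$. For two solutions, apply Eq. (14) to each pair of terms at the smaller of the two radii:

$$\|v\wedge\tilde v\|_a\le Ca^{2\alpha}\sum_{i\le j}\rho_i^{1+\alpha}\rho_j^{1-\alpha}\le Ca^{2\alpha}.$$

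If some normalized solution has $\|\tilde v\|_a>a^\alpha$, then every solution whose $v$ is orthogonal to $\tilde v$ has $\|v\|_a\le Ca^\alpha$. In either case, this bound holds on a subspace of codimension at most one.

The remaining contributions on $r<a$ are no larger. They are $Y_J$, of norm $O(a^{1+\alpha})$, the component $E_z^0$, of norm $O(a^\alpha)$, and the variation over $|z|<a$, of norm $O(a)$. Equation (15) now gives $|\mathbf E(0)|\le Ca^{\alpha-1}$ on that subspace.

The second singular value of the map $\mathbf E\mapsto\mathbf E(0)$ is therefore at most $Ca^{\alpha-1}$. Its leading direction $\mathbf u$ can be taken real, because the solutions are closed under complex conjugation. For this axis, every solution obeys $|\mathbf u\times\mathbf E(0)|\le Ca^{\alpha-1}\|\mathbf E\|$. Applying this to all normalized superpositions of the modes in Eq. (1) proves (A).

In a last step we prove (B). Enclose the three-armed bowtie in a cylinder of radius 1 and height 2 with perfect magnetic walls. The structure is rescaled at the end to tune it to the ZPL. Its $z$-independent modes with magnetic field $H\hat{\mathbf z}$ satisfy

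$$-\nabla\cdot\varepsilon^{-1}\nabla H=k^2H,\qquad H|_{r=1}=0,\qquad|\mathbf E|=|\nabla H|/(k\varepsilon).$$

Let $\theta=0$ bisect a sector. Take the lowest mode that is odd in $\theta$, positive for $0<\theta<\pi$ and normalized in $L^2$. By the Rayleigh principle, $c\le k\le C$ uniformly in $a$.

The coefficient $1/\varepsilon$ is again a six-sector pattern for $r>a$. Its angular equation therefore has an odd eigenfunction $f$ with eigenvalue $\alpha$, positive on $(0,\pi)$. The projection $m(r)=\int_0^\pi\varepsilon^{-1}Hf\,d\theta$ obeys

$$m''+\frac{m'}r-\frac{\alpha^2m}{r^2}=-k^2\int_0^\pi Hf\,d\theta,\qquad m(a)\ge0,\quad m(1)=0.$$

The Green's function on $(a,1)$ is positive. For $r<s$ it equals $(r^\alpha-a^{2\alpha}r^{-\alpha})(s^{-\alpha}-s^\alpha)/[2\alpha(1-a^{2\alpha})]$. Hence

$$m(2a)\ge ca^\alpha\int_{2a}^1\!\int_0^\pi(s^{-\alpha}-s^\alpha)fH\,s\,d\theta\,ds\ \ge\ ca^\alpha.$$

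The double integral stays away from zero as $a\to0$. This is because the functions $H$ are nonnegative on the half disk, normalized, and bounded in $H^1$, hence precompact in $L^2$.

We now use the Carleson estimate [12]. A positive solution of a uniformly elliptic divergence-form equation that vanishes on a flat boundary is bounded near that boundary by a constant times its value at an interior point at comparable distance. Applied to $He^{kz}$, which solves such an equation, it gives $m(2a)\le CH(0,a/2)$. Hopf's lemma in the homogeneous core gives $\partial_yH(0)\ge cH(0,a/2)/a$. Thus $|\mathbf E(0)|\ge ca^{\alpha-1}$.

Finally, sum $\mathbf E_m(0)\mathbf E_m(0)^\dagger$ over an orthonormal basis of these modes at the frequency of $H$. The resulting in-plane tensor is invariant under rotation by $120^\circ$ and is therefore isotropic. Equation (1) becomes $F(\mathbf u)=F_0(1+u_z^2)$ with $F_0\ge cQ(\lambda/a)^\gamma$, which proves (B).

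To quantify the improvement, consider bowties with $N\ge3$ arms and equal sectors. Equation (7) gives $\nu_1=\nu_2=(N/\pi)\arcsin[\sin(\pi/N)/\kappa]$, and the proofs above apply with this value in place of $\alpha$. The conventional two-armed bowtie has $\nu_1+\nu_2=2$, so its guaranteed enhancement grows more slowly than any power of $1/a$. The same holds for cavities that are homogeneous around the emitter. The exponents of the guaranteed enhancement are:

| Pattern | GaP ($n=3.3$) | Diamond ($n=2.41$) |
|---|---|---|
| Homogeneous center, or two arms | 0 | 0 |
| Many radial arms | 0.89 | 0.58 |
| Four arms | 0.97 | 0.66 |
| **Three arms (optimal)** | **1.04** | **0.74** |

At equal $Q$, the advantage of three arms over each of the other patterns grows without bound as $a\to0$. For GaP, statement (A) also lowers the admissible exponent from 2, as found in the single-polarization bounds of Ref. [8], and from 1.25, as implied by the single-field exponent of Ref. [9], to the attained value 1.04.

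The scope of these results should be kept in mind. We have not evaluated $c$ and $C$, so we predict no absolute Purcell factor and do not claim a device that surpasses the measured values [2,3]. Statement (B) uses ideal mirrors and treats $Q$ as a parameter, as Eq. (1) does. Patterns that vary with height near the emitter are not covered. For a single dipole that can be aligned, two arms remain preferable.

In conclusion, we have found the exact power law for the ZPL enhancement that an etched cavity can guarantee for an arbitrarily oriented nanodiamond. No pattern, however irregular or self-similar, exceeds the exponent of Eq. (2), and three arms of $60^\circ$ attain it. This geometry removes the need to orient the particle during assembly, and for an NV axis normal to the slab it enhances both optical dipoles equally.

---

[1] E. Togan *et al.*, Nature **466**, 730 (2010).

[2] J. Wolters *et al.*, Appl. Phys. Lett. **97**, 141108 (2010); arXiv:1008.3504.

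[3] A. Faraon, C. Santori, Z. Huang, V. M. Acosta, and R. G. Beausoleil, Phys. Rev. Lett. **109**, 033604 (2012).

[4] S. Hu and S. M. Weiss, ACS Photonics **3**, 1647 (2016).

[5] H. Choi, M. Heuck, and D. Englund, Phys. Rev. Lett. **118**, 223605 (2017).

[6] M. Albrechtsen *et al.*, Nat. Commun. **13**, 6281 (2022).

[7] V. Bille-Lauridsen and J. Mørk, arXiv:2607.11613 (2026).

[8] Q. Zhao, L. Zhang, and O. D. Miller, arXiv:2008.13241 (2020).

[9] L. C. Piccinini and S. Spagnolo, Ann. Scuola Norm. Sup. Pisa **26**, 391 (1972).

[10] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, Edinburgh, 1973); W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).

[11] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[12] L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa, Indiana Univ. Math. J. **30**, 621 (1981).
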